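\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\dsq}{\delta_{\square}}
\newcommand{\Tav}{T^*_{\rm av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Exact Asymptotic Throughput-Outage Tradeoff of Wireless One-Hop Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a device-to-device (D2D) network in which $n$ users on a square grid each store $M$ out of $m$ files, make Zipf requests, and download from a neighbor at rate $C$ under the protocol model with guard parameter $\Delta$. Ji, Caire and Molisch proved that, at a fixed outage probability $p$, the best max-min throughput is of order $M/m$. Their two bounds differ by a factor that exceeds $32$ and is unbounded as $p\to0$. We prove matching bounds. For $m=o(n)$, the optimal throughput is asymptotic to $\pi\dsq CM/(m\rho(p))$, where $\rho$ is an explicit function and $\dsq$ is a geometric constant depending only on $\Delta$. For the throughput averaged over the users, and for the max-min throughput of a network without boundary, $\dsq$ is replaced by the largest density $\delta$ of simultaneous links in the plane. We solve this packing problem for all $\Delta\ge\sqrt2-1$: with $D=1+\Delta$, we have $\delta=2/\sqrt{(D^2-1)(3D^2+1)}$. For smaller $\Delta$ we determine $\delta$ within $16\%$. We determine $\dsq$ within $11\%$ for $\Delta\ge1$, and within a factor $\sqrt3$ for every $\Delta$.
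\end{abstract}

\section{Introduction}

On-demand video traffic consists largely of repeated requests for a limited set of files. These requests arrive at different times, so one broadcast cannot serve them together. If the files are stored in advance on user devices, each request can instead be served by a short D2D link, and many short links can be active at once.

Ji, Caire and Molisch \cite{JCM} quantified this gain by the tradeoff between the minimum per-user throughput and the outage probability $p$. For Zipf exponent $\gamma\in(0,1)$ and a small library, their outer bound has leading term
\begin{equation}\label{old}
\frac{16}{\Delta^2(1-p)^{1/(1-\gamma)}}\cdot\frac{CM}{m}.
\end{equation}
Their scheme uses square clusters, independent caching and a reuse factor $K=(\lceil\sqrt2(1+\Delta)\rceil+1)^2$. It achieves $CM/(Km\rho_1)$, where $\rho_1=\gamma+\ln\frac{1-\gamma}{p}$ for $p\le1-\gamma$ and $\rho_1=\gamma^{-\gamma/(1-\gamma)}(1-p)^{1/(1-\gamma)}$ for larger $p$. The two bounds have the same order in $M/m$, but their ratio is at least $16K/\Delta^2>32$. For $\Delta=1$, $\gamma=1/2$ and $p=0.01$, it exceeds $1000$.

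{\bf Our contributions:} We determine the leading term of the tradeoff in the model of \cite{JCM}, for every $\Delta>0$. It is the product of a caching factor and a reuse factor. The caching factor is explicit. It is attained by placing the copies of each file on a hexagonal lattice whose density depends on the popularity of the file.

The reuse factor leads to a packing problem: how densely can transmitter-receiver pairs be placed if partners are at distance at most $1$, and every receiver is at distance at least $1+\Delta$ from all other transmitters? We show that for $\Delta\ge\sqrt2-1$ an optimal arrangement consists of staggered columns of parallel links, with neighboring columns pointing in opposite directions. This is the main technical result. In this range of $\Delta$, it gives the tradeoff in closed form for the average throughput on the square and for the max-min throughput on the torus. The max-min throughput on the square also depends on the users next to the boundary. Its reuse factor is a separate constant, which we bound but do not evaluate.

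{\bf Related literature:} The scaling law of \cite{JCM} has been extended to other popularity distributions \cite{Jeon,LJMS}, to multihop delivery \cite{Jeon,LJM} (see also \cite{GPT}), and to the physical interference model \cite{LMJ}. In \cite{LMJ}, a higher order of throughput is obtained by adapting power and scheduling to the link length, which the common range of \cite{JCM} does not allow. These works establish optimality in the order sense. We know of no earlier result that identifies the leading constant of the one-hop tradeoff.

Placements that maximize the hit probability are studied in \cite{BG} for independent caches. The idea of keeping copies of the same file apart appears in \cite{MAA,MMA}, where hard-core and related placements are shown to improve on independent ones. Our lattice placement takes this idea to its limit. Its optimality follows from a theorem of L.~Fejes T\'oth \cite{FT,Gruber}.

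The protocol model is due to Gupta and Kumar \cite{GK}. The closest work on its constants is that of Agarwal and Kumar \cite{AK} (see also \cite{XK}), who bracket the transport capacity within a constant factor. The elliptical exclusion region and the spacing $\sqrt{\Delta(2+\Delta)}$ used below come from that line of work. Exclusion regions compare two links at a time, and our exact bound needs an inequality for three links. Its proof uses Delaunay triangulations, as in proofs of Thue's circle packing theorem \cite{CW}, together with the positivity of the Delaunay cotangent weights \cite{BS} and the Neuberg--Pedoe inequality \cite{Pedoe}.

Section \ref{sec:model} sets up the problem. Section \ref{sec:outer} states the outer bounds and Section \ref{sec:ach} the matching achievability result. Section \ref{sec:concl} lists what remains open. The proofs are in the Appendices.

\section{Network Model and Problem Formulation}\label{sec:model}

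We use the model of \cite{JCM}. The unit square is divided into $n$ squarelets of side $1/\sqrt n$, with one user at the center of each. Users request files independently, according to $P_r(f)=f^{-\gamma}/\sum_{j=1}^m j^{-\gamma}$ for $f=1,\dots,m$. The parameters $\gamma\in(0,1)$, $\Delta>0$ and the integer $M\ge1$ are fixed. Throughout,
\begin{equation}
D=1+\Delta,\qquad s=\sqrt{D^2-1},\qquad H=\sqrt{D^2-s^2/4}=\tfrac12\sqrt{3D^2+1}.
\end{equation}

\begin{defn}{\bf (Scheme)}
A scheme consists of a deterministic range $R$, a cache placement and a transmission policy. The placement $\mathsf G$ is random, is independent of the request vector $\mathsf f$, and assigns at most $M$ whole files to each user. Given $(\mathsf f,\mathsf G)$, the policy draws a random set of active links. Each link has one receiver and one transmitter, which are distinct users at distance at most $R$. The receiver of an active link must be at distance at least $DR$ from the transmitter of every other active link. \hfill$\lozenge$
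\end{defn}

\begin{defn}{\bf (Throughput and outage)}
Let $T_u=C$ if user $u$ is the receiver of an active link whose transmitter stores the file requested by $u$, and $T_u=0$ otherwise. Let $\overline T_u=\mathbb E[T_u]$. The outage probability is $p_o=\frac1n\sum_u\mathbb P(\mathbb E[T_u\mid\mathsf f,\mathsf G]=0)$. \hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Throughput-outage tradeoff)}
$T^*(p)$ is the supremum of $\min_u\overline T_u$, and $\Tav(p)$ is the supremum of $\frac1n\sum_u\overline T_u$, over all schemes with $p_o\le p$. We write $T^*_{\rm tor}(p)$ for the analogue of $T^*(p)$ when opposite sides of the square are identified.\footnote{In \cite{JCM} the achievable region is replaced by its closure. This makes no difference here, because our converse only uses $p_o\le p+o(1-p)$.} \hfill$\lozenge$
\end{defn}

Let $\alpha=\frac{1-\gamma}{2-\gamma}$. We let $n\to\infty$, with $m$ and $p$ depending on $n$, and assume that
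\begin{equation}\label{regime}
0<p_0\le p<1,\qquad 1-p=\omega(m^{-\alpha}),\qquad m(1-p)^{\frac1{1-\gamma}}=o(n)
\end{equation}
for some fixed $p_0$. For a fixed $p\in(0,1)$, this says that $m\to\infty$ and $m=o(n)$.

The reason for the factorization can be seen informally. The outage constraint determines the smallest usable range $R$. A region much smaller than $R^2$ still contains many users and many files. Hence almost any prescribed link position can be filled by a pair of users with something to exchange, and scheduling becomes a geometric problem.

\section{Outer Bounds}\label{sec:outer}

We first define the caching factor. Let $\varphi(x)$ be the fraction of a regular hexagon of area $\pi/x$ that is covered by the concentric unit disk, with $\varphi(0)=0$. Then $\varphi(x)=x$ for $x\le\pi/\sqrt{12}$ and $\varphi(x)=1$ for $x\ge2\pi/\sqrt{27}$. In between,
\begin{equation}\label{phi}
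x=\frac{\pi\sec^2\theta}{\sqrt{12}},\qquad
\varphi(x)=\frac{(\pi-6\theta)\sec^2\theta+6\tan\theta}{\sqrt{12}},\qquad 0\le\theta\le\frac\pi6 .
\end{equation}
For $\beta>0$, define the replication profile
\begin{equation}\label{profile}
x_\beta(y)=\frac{\pi}{\sqrt{12}}\sec^2\Big(\frac\pi6\big(1-(y/\beta)^\gamma\big)\Big)\ \text{ for }0\le y\le\beta,
\qquad x_\beta(y)=0\ \text{ for }y>\beta,
\end{equation}
and let
\begin{equation}
r(\beta)=\int_0^1x_\beta(y)\,dy,\qquad q(\beta)=\int_0^1(1-\gamma)y^{-\gamma}\varphi(x_\beta(y))\,dy .
\end{equation}
Both functions are continuous and strictly increasing, and $q$ maps $(0,\infty)$ onto $(0,1)$.

\begin{defn}{\bf (Replication cost)}
For $p\in(0,1)$, let $\rho(p)=r(\beta)$, where $\beta$ solves $q(\beta)=1-p$. We also put $g=m\rho(p)/M$. \hfill$\lozenge$
\end{defn}

\begin{lemma}\label{lem:water}
Let $X_m(\beta)=\sum_{f=1}^m x_\beta(f/m)$.
\begin{enumerate}
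\item The choice $x_f=x_\beta(f/m)$ maximizes $\sum_fP_r(f)\varphi(x_f)$ subject to $x_f\ge0$ and $\sum_fx_f\le X_m(\beta)$. If $m\to\infty$ and $\beta m\to\infty$, then $X_m(\beta)\sim mr(\beta)$ and the maximum is asymptotic to $q(\beta)$.
\item Let $\beta$ range over a bounded set. For each $\eta\in(0,1]$ there is $c>0$ with $q((1+\eta)\beta)\ge(1+c)q(\beta)$. Moreover, $r((1+\eta)\beta)/r(\beta)\to1$ uniformly as $\eta\to0$.
\item We have $(1-p)^{\frac1{1-\gamma}}\le\rho(p)\le\frac{2\pi}{\sqrt{27}}(1-p)^{\frac1{1-\gamma}}$, and $\rho(p)\to\frac{2\pi}{\sqrt{27}}$ as $p\to0$. \hfill$\square$
\end{enumerate}
\end{lemma}

By part 3), under (\ref{regime}) we have $g=\omega(m^\alpha)$ and $g=o(n)$. The quantity $g$ will turn out to be the optimal number of users within range of a given user. We next define the reuse factor.

\begin{defn}{\bf (Link systems)}
A link system is a family of pairs $(u_i,v_i)$ of points in the plane, called receivers and transmitters, with $|u_i-v_i|\le1$ and $|u_i-v_j|\ge D$ for all $i\ne j$. We allow $u_i=v_i$. Let $\delta$ be the supremum of the number of links per unit area over all doubly periodic link systems. A random link system has intensity at least $\mu$ on a region if every Borel subset $B$ of that region contains at least $\mu|B|$ receivers in expectation. Let $\dsq(L)$ be the supremum of all $\mu$ such that some random link system contained in $[0,L]^2$ has intensity at least $\mu$ on all of $[0,L]^2$. \hfill$\lozenge$
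\end{defn}

Distinct receivers of a link system are at distance at least $\Delta$, so these constants are finite. They depend on $\Delta$ but not on $\gamma$, $M$ or $p$.

\begin{lemma}\label{lem:square}
The limit $\dsq=\lim_{L\to\infty}\dsq(L)$ exists, and
\begin{equation}\label{dsqb}
\max\Big\{\frac{2}{\sqrt3D^2},\ \frac{2}{s(2H+1)}\Big\}\le\dsq\le\delta .
\end{equation}
\hfill$\square$
\end{lemma}

The following two results are proved in Appendices \ref{app:outer} and \ref{app:pack}.

\begin{theorem}\label{th:outer}
Under (\ref{regime}),
\begin{equation}
T^*(p)\le(1+o(1))\frac{\pi\dsq}{\rho(p)}\frac{CM}{m},\qquad
\Tav(p)\le(1+o(1))\frac{\pi\delta}{\rho(p)}\frac{CM}{m}.
\end{equation}
The second bound also holds for $T^*_{\rm tor}(p)$. \hfill$\square$
\end{theorem}

\begin{theorem}\label{th:pack}
If $\Delta\ge\sqrt2-1$, then
\begin{equation}\label{delta}
\delta=\frac1{sH}=\frac{2}{\sqrt{(D^2-1)(3D^2+1)}} .
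\end{equation}
For every $\Delta>0$ we have $\frac1{sH}\le\delta\le\frac{2}{\sqrt3\,sD}$. \hfill$\square$
\end{theorem}

The ratio of the last two bounds is $\sqrt{1+1/(3D^2)}<1.16$. The density $1/(sH)$ is attained by the \emph{column system}, whose links are indexed by $(j,k)\in\mathbb Z^2$:
\begin{equation}\label{columns}
u_{jk}=\big(kH+\tfrac12(-1)^k,\ (j+\tfrac k2)s\big),\qquad
v_{jk}=\big(kH-\tfrac12(-1)^k,\ (j+\tfrac k2)s\big).
\end{equation}

\section{Achievable Throughput-Outage Tradeoff}\label{sec:ach}

The scheme has two components. Appendix \ref{app:ach} specifies and analyzes them.

{\bf Lattice caching:} File $f$ receives its own randomly shifted hexagonal lattice, with about $x_\beta(f/m)$ points per area $\pi R^2$. A copy of the file is stored near each lattice point. The most popular files have lattices whose disks of radius $R$ nearly cover the plane. The least popular stored files have lattices whose disks overlap less.

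{\bf Template scheduling:} In each slot, a random link system is drawn and scaled to the range $R$. Each of its links is then realized by two users close to its endpoints, one of which stores the file that the other requests. A vanishing fraction of the slots is reserved for single links, so that every user with a copy in range is served.

\begin{theorem}\label{th:ach}
Under (\ref{regime}), there are schemes with $p_o\le p$ in which every user has
\begin{equation}
\overline T_u\ge(1-o(1))\frac{\pi\dsq}{\rho(p)}\frac{CM}{m}.
\end{equation}
There are also schemes with $p_o\le p$ and $R\to0$ in which the same bound holds with $\delta$ in place of $\dsq$, for every user at distance at least $2R$ from the boundary. On the torus, the bound with $\delta$ can be achieved for every user. \hfill$\square$
\end{theorem}

Theorems \ref{th:outer}--\ref{th:ach} together give the main result.

\begin{corollary}\label{cor}
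Under (\ref{regime}), for every $\Delta>0$,
\begin{equation}
T^*(p)\sim\frac{\pi\dsq}{\rho(p)}\frac{CM}{m},\qquad
\Tav(p)\sim T^*_{\rm tor}(p)\sim\frac{\pi\delta}{\rho(p)}\frac{CM}{m}.
\end{equation}
In particular, for $\Delta\ge\sqrt2-1$,
\begin{equation}
\Tav(p)\sim T^*_{\rm tor}(p)\sim\frac{2\pi}{\rho(p)\sqrt{(D^2-1)(3D^2+1)}}\cdot\frac{CM}{m}.
\end{equation}
\hfill$\square$
\end{corollary}

We now compare these formulas with \cite{JCM}. By (\ref{dsqb}) and Theorem \ref{th:pack}, the explicit upper and lower bounds on $\dsq$ have ratio at most $(2H+1)/(\sqrt3D)\le\sqrt3$ for every $\Delta$. For $\Delta\ge\sqrt2-1$, the ratio is at most
\[
\Big(1-\frac{2}{3D^2}-\frac1{3D^4}\Big)^{-1/2}.
\]
This is less than $1.31$ throughout that range, is less than $1.11$ for $\Delta\ge1$, and tends to $1$ as $\Delta\to\infty$.

For example, take $\Delta=1$, $\gamma=1/2$ and $p=0.01$, and measure throughput in units of $CM/m$. The bounds of \cite{JCM} place $T^*(p)$ between $0.014$ and $16.3$. Numerical integration gives $\rho(p)\approx1.08$. Hence $\Tav(p)\approx0.93$, and $T^*(p)$ lies between approximately $0.84$ and $0.93$.

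The optimal constant also stays bounded away from zero as $p\to0$. For $\Delta\ge\sqrt2-1$, the coefficient of $CM/m$ in $\Tav(p)$ tends to $3\sqrt3/\sqrt{(D^2-1)(3D^2+1)}$. With independent caching, the coefficient achieved in \cite{JCM} decays like $1/\ln(1/p)$.

Our scheme uses two freedoms of the model. Its placement depends on the user locations. It also guarantees the expected throughput of each user, and does not give all served requests the same rate. The outer bounds remain valid if either freedom is removed, but we do not claim that they are then tight.

\section{Conclusions}\label{sec:concl}

We have determined the leading term of the one-hop throughput-outage tradeoff in the small library regime. Its dependence on the outage probability and on the Zipf exponent is explicit for every guard parameter. Its dependence on the guard parameter is through a link packing constant, which we have evaluated in the plane for $\Delta\ge\sqrt2-1$.

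Three questions remain. We conjecture, but have not proved, that (\ref{delta}) holds for all $\Delta>0$. We have no closed form for $\dsq$, and we do not know for which $\Delta$ it equals $\delta$. Finally, we have not improved the bounds of \cite{JCM} outside (\ref{regime}). This leaves out the case in which the range is comparable to the size of the network, and the case $1-p=O(m^{-\alpha})$, in which almost all users are in outage.

\appendices

\section{Proof of Theorem \ref{th:outer}}\label{app:outer}

We first show that the outage constraint forces $\pi nR^2\ge(1-o(1))g$, and then bound the throughput for such $R$. We use the following result.

\emph{Fejes T\'oth's theorem on sums of moments} \cite{FT,Gruber}. Let $F$ be nondecreasing on $[0,\infty)$, let $P$ be a convex polygon with at most six sides, and let $z_1,\dots,z_N$ be points in the plane. Then $\int_P\min_iF(|z-z_i|)\,dz\ge N\int_{P_N}F(|z|)\,dz$, where $P_N$ is a regular hexagon of area $|P|/N$ centered at the origin.

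Taking $F$ to be the indicator of $(a,\infty)$ shows that $N$ disks of radius $a$ cover at most a fraction $\varphi(N\pi a^2/|P|)$ of $P$.

\subsection{The range}

Fix a realization of the placement. Let $N_f$ users store file $f$, so that $\sum_fN_f\le Mn$. Put $R'=R+1/\sqrt{2n}$. If a user is within distance $R$ of a copy of $f$, then its whole squarelet lies in the disk of radius $R'$ around that copy. The fraction of such users is therefore at most $\varphi(\pi R'^2N_f)$. Since the requests are independent of the placement,
\begin{equation}\label{hit}
1-p_o\le\max\Big\{\sum_fP_r(f)\varphi(x_f):\ x_f\ge0,\ \sum_fx_f\le\pi nMR'^2\Big\}.
\end{equation}

Let $q(\beta)=1-p$. By (\ref{regime}), $\beta$ is bounded and $\beta m\to\infty$. Fix $\eta\in(0,1]$ and put $\beta^-=\beta/(1+\eta)$. If $\pi nMR'^2\le X_m(\beta^-)$, then (\ref{hit}) and Lemma \ref{lem:water} give
\[
1-p_o\le(1+o(1))q(\beta^-)\le(1+o(1))\frac{1-p}{1+c}.
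\]
For large $n$ this violates the outage constraint. Hence $\pi nR'^2\ge(1-o(1))mr(\beta^-)/M$. Letting $\eta\to0$ gives $\pi nR'^2\ge(1-o(1))g$. Since $g\to\infty$, the difference between $R'$ and $R$ is negligible, and
\begin{equation}\label{R0}
R\ge(1-o(1))R_0,\qquad R_0=\sqrt{\frac g{\pi n}}\to0 .
\end{equation}

\subsection{The throughput}

A link system in $[0,L]^2$ remains a link system when repeated with period $L+D$ in both directions. It therefore has at most $\delta(L+D)^2$ links. The active links, scaled by $1/R$, form such a system with $L=1/R$. Thus
\begin{equation}\label{avb}
\frac1n\sum_u\overline T_u\le\frac{C\delta}{n}\Big(\frac1R+D\Big)^2\le(1+o(1))\frac{\pi C\delta}{g},
\end{equation}
which is the bound on $\Tav$.

For the minimum throughput, translate all active links by one common vector, drawn independently and uniformly from a squarelet centered at the origin. The links stay inside the unit square. Each user $u$ is a receiver with probability at least $\overline T_u/C$. After scaling by $1/R$, we obtain a random link system in $[0,1/R]^2$ with intensity at least $nR^2\min_u\overline T_u/C$. Hence
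\[
\min_u\overline T_u\le\frac{C\,\dsq(1/R)}{nR^2}.
\]
If $R\le\sqrt{R_0}$, this is at most $(1+o(1))\pi C\dsq/g$, by (\ref{R0}) and Lemma \ref{lem:square}. If $R>\sqrt{R_0}$, the first inequality in (\ref{avb}) gives $\min_u\overline T_u=O(1/(nR_0))=o(1/g)$.

On the torus, lift the copies of a file to the plane and apply the covering bound to a square of side $k$. Letting $k\to\infty$ shows that (\ref{hit}), and hence (\ref{R0}), still holds. If $R\le1/(1+D)$, the active links lift, after scaling, to a periodic link system, so there are at most $\delta/R^2$ of them. Otherwise there are $O(1)$ of them, because the receivers are $\Delta R$ apart. This gives the bound on $T^*_{\rm tor}$.

\section{Proof of Theorem \ref{th:pack}}\label{app:pack}

We first prove the bounds valid for all $\Delta$. For $\Delta\ge\sqrt2-1$, that is $s\ge1$, we then prove an inequality for three links and sum it over a Delaunay triangulation.

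\subsection{Bounds for all $\Delta$}

In (\ref{columns}), consider the receiver of one link and the transmitter of another. If the links are in the same column, the squared distance is at least $1+s^2=D^2$. If their column indices differ by an odd number, it is at least $H^2+s^2/4=D^2$. If the indices differ by a nonzero even number, the distance is at least $2H-1\ge D$. So (\ref{columns}) is a link system, and $\delta\ge1/(sH)$.

In any link system, the ellipses $E_i=\{z:|z-u_i|+|z-v_i|<D\}$ are disjoint. Indeed, a common point of $E_i$ and $E_j$ would give $|u_i-v_j|+|u_j-v_i|<2D$. Each $E_i$ contains an ellipse with semiaxes $D/2$ and $s/2$. By another theorem of Fejes T\'oth \cite[Ch.~III]{FT}, a packing of congruent copies of a convex body has at most $1/A$ copies per unit area, where $A$ is the least area of a hexagon containing the body. For this ellipse $A=\frac{\sqrt3}2sD$, so $\delta\le2/(\sqrt3sD)$.

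\subsection{Three links}

From now on, $s\ge1$. Write $c_i=(u_i+v_i)/2$ and $h_i=(u_i-v_i)/2$, so that $|h_i|\le1/2$. The two constraints between links $i$ and $j$ are
\begin{equation}\label{pair}
|c_j-c_i\pm(h_i+h_j)|\ge D .
\end{equation}

Consider links $1,2,3$ whose midpoints form a nondegenerate triangle. For $\{i,j,k\}=\{1,2,3\}$, let $\theta_k$ be the angle at $c_k$. Let the opposite side $c_ic_j$ have length $\ell_k$, unit direction $t_k$ and outer unit normal $\nu_k$. Then $\ip{\nu_i}{\nu_j}=-\cos\theta_k$. Put
\[
w_k=h_i+h_j=\tau_k\nu_k+\sigma_kt_k,\qquad d_k=D^2-\ell_k^2 .
\]
Squaring (\ref{pair}) gives
\begin{equation}\label{basic}
d_k\le|w_k|^2-2\ell_k|\sigma_k| .
\end{equation}
Since $|w_k|\le1$, we have $d_k\le1$ and $\ell_k\ge s\ge1$.

\begin{lemma}\label{lem:corner}
There are $A_1,A_2\in[s^2,D^2]$ with $A_1\le\ell_1^2$ and $A_2\le\ell_2^2$ such that
\[
A_1A_2\ge s^2D^2\sin^2\theta_3,\qquad A_1+A_2\ge s^2+D^2-|\cos\theta_3| .
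\]
\end{lemma}

\begin{IEEEproof}
Let $e=2h_3$ and $i\in\{1,2\}$. The vector $2w_i-e$ is $2h_2$ or $2h_1$, so its norm is at most $1$. Expanding this condition gives
\[
|w_i|^2\le2\ip{w_i}{e}-|w_i|^2+\tfrac12(1-|e|^2)\le\ip{e}{\nu_i}^2+2|\sigma_i|+\tfrac12(1-|e|^2).
\]
By (\ref{basic}) and $\ell_i\ge1$, it follows that $d_i\le\ip e{\nu_i}^2+\frac12(1-|e|^2)$. Equivalently,
\[
\ell_i^2\ge A_i:=t_i^{\sf T}St_i,\qquad S=\Big(s^2+\frac{1-|e|^2}2\Big)I+ee^{\sf T}.
\]
The eigenvalues of $S$ are $s^2+(1\pm|e|^2)/2$. They lie in $[s^2,D^2]$ and sum to $s^2+D^2$, so $\det S\ge s^2D^2$. The Gram determinant of $t_1,t_2$ with respect to $S$ gives $A_1A_2\ge\det S\cdot\sin^2\theta_3$. Finally, $\ip e{t_1}^2+\ip e{t_2}^2\ge|e|^2(1-|\cos\theta_3|)$, which gives the bound on $A_1+A_2$.
\end{IEEEproof}

\begin{lemma}\label{lem:acute}
If the triangle has no obtuse angle, then $d_1+d_2+d_3\le1$ and $d_1+d_2+d_3/\ell_3\le1$.
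\end{lemma}

\begin{IEEEproof}
Among the three numbers $\tau_1,\tau_2,\tau_3$, there are two with $\tau_i\tau_j\ge0$. Let $k$ be the third index. Since $\cos\theta_k\ge0$,
\[
\ip{w_i}{w_j}=\sigma_i\ip{t_i}{w_j}+\tau_i\sigma_j\ip{\nu_i}{t_j}-\tau_i\tau_j\cos\theta_k\le|\sigma_i|+|\sigma_j| .
\]
By the parallelogram law,
\[
|w_i-w_j|^2+|w_k|^2=|h_j-h_i|^2+|h_i+h_j|^2\le1 .
\]
Hence $|w_1|^2+|w_2|^2+|w_3|^2\le1+2|\sigma_i|+2|\sigma_j|$, and so
\[
\sum_{l=1}^3\big(|w_l|^2-2|\sigma_l|\big)\le1 .
\]
By (\ref{basic}) and $\ell_l\ge1$, both $d_l$ and $d_l/\ell_l$ are at most $|w_l|^2-2|\sigma_l|$. Both claims follow.
\end{IEEEproof}

The next lemma is the Neuberg--Pedoe inequality \cite{Pedoe}, together with an intermediate step that we also need.

\begin{lemma}\label{lem:pedoe}
Let $Y_1,Y_2,Y_3>0$ and $B=Y_1+Y_2-Y_3$. For the angles of any triangle,
\begin{equation}\label{pedoe}
\sum_kY_k\cot\theta_k\ge\frac{2\sqrt{Y_1Y_2}-B\cos\theta_3}{\sin\theta_3}.
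\end{equation}
If $B^2\le4Y_1Y_2$, the right side is at least $\sqrt{4Y_1Y_2-B^2}$.
\end{lemma}

\begin{IEEEproof}
The left side equals
\[
Y_1(\cot\theta_1+\cot\theta_3)+Y_2(\cot\theta_2+\cot\theta_3)-B\cot\theta_3 .
\]
The two brackets are positive and have product $1/\sin^2\theta_3$. The arithmetic-geometric mean inequality gives (\ref{pedoe}). The last claim is the Cauchy--Schwarz inequality $B\cos\theta_3+\sqrt{4Y_1Y_2-B^2}\,\sin\theta_3\le2\sqrt{Y_1Y_2}$.
\end{IEEEproof}

Four times the area of the triangle is $\sum_k\ell_k^2\cot\theta_k$. An obtuse triangle can have small area. We therefore truncate the side lengths in this formula, which moves area across long edges towards the obtuse triangles.

\begin{lemma}\label{lem:main}
Let $Y_k=\min\{\ell_k^2,\ D^2+s^2/3\}$. Then $W:=\sum_kY_k\cot\theta_k\ge2sH$.
\end{lemma}

\begin{IEEEproof}
Label the links so that $\ell_1\le\ell_2\le\ell_3$. Then $d_1\ge d_2\ge d_3$ and $\cot\theta_1\ge\cot\theta_2\ge\cot\theta_3$. Write $d^+=\max\{d,0\}$.

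\emph{Case 1: $\theta_3\le\pi/2$ and $\sum_kd_k^+\le1$.} All cotangents are nonnegative, and $Y_k\ge D^2-d_k^+$. Hence
\[
W\ge D^2\sum_k\cot\theta_k-\cot\theta_1=s^2\cot\theta_1+D^2\cot\theta_2+D^2\cot\theta_3 .
\]
By Lemma \ref{lem:pedoe}, this is at least $\sqrt{4s^2D^2-s^4}=2sH$.

\emph{Case 2: $\theta_3\le\pi/2$ and $\sum_kd_k^+>1$.} Since $d_1\le1$, we have $d_2>0$. By the first inequality of Lemma \ref{lem:acute}, $d_3<0$. Thus $z:=d_1+d_2-1>0$, and $Y_i=\ell_i^2$ for $i=1,2$. Define
\[
\xi=\frac{z+\min\{-d_3,\ s^2/3\}}{s^2},\qquad\text{so that}\qquad B=Y_1+Y_2-Y_3=s^2(1-\xi).
\]
Because $Y_3\le\ell_3^2$, the law of cosines gives
\begin{equation}\label{Bcos}
B\ge2\ell_1\ell_2\cos\theta_3\ge0 .
\end{equation}
By Lemma \ref{lem:pedoe}, it suffices to prove that
\begin{equation}\label{goal}
Y_1Y_2-B^2/4\ge s^2D^2-s^4/4 .
\end{equation}

Suppose first that $\xi<1/3$. Then the minimum in the definition of $\xi$ equals $-d_3$. The second inequality of Lemma \ref{lem:acute} gives $-d_3\ge\ell_3z\ge\sqrt2\,z$. Therefore $s^2\xi\ge(1+\sqrt2)z$, and
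\[
4z\le\tfrac53s^2\xi\le s^2\xi(2-\xi).
\]
Also $Y_1,Y_2\ge s^2$ and $Y_1+Y_2=s^2+D^2-z$, so $Y_1Y_2\ge s^2(D^2-z)$. Hence
\[
Y_1Y_2-\frac{B^2}4\ge s^2D^2-\frac{s^4}4+\frac{s^2}4\big(s^2\xi(2-\xi)-4z\big),
\]
which proves (\ref{goal}).

Suppose next that $\xi\ge1/3$. Then $B\le2s^2/3$. Since $\ell_1\ell_2\ge s^2$, (\ref{Bcos}) gives $\cos\theta_3\le1/3$, so $\sin^2\theta_3\ge8/9$. By Lemma \ref{lem:corner} and (\ref{Bcos}),
\[
s^2D^2\le\frac{Y_1Y_2}{\sin^2\theta_3}=Y_1Y_2+\frac{Y_1Y_2\cos^2\theta_3}{\sin^2\theta_3}\le Y_1Y_2+\frac98\cdot\frac{B^2}4 .
\]
Thus $Y_1Y_2-B^2/4\ge s^2D^2-\frac{17}{32}B^2\ge s^2D^2-\frac{17}{72}s^4$, which again proves (\ref{goal}).

\emph{Case 3: $\theta_3>\pi/2$.} Put $\kappa=-\cos\theta_3\in(0,1)$. The first two cotangents are positive and the third is negative. So $W$ does not increase if we replace $Y_1,Y_2$ by the numbers $A_1,A_2$ of Lemma \ref{lem:corner}, and $Y_3$ by $D^2+s^2/3$. By (\ref{pedoe}) and Lemma \ref{lem:corner},
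\[
W\sin\theta_3\ge2\sqrt{A_1A_2}+\big(\tfrac23s^2-\kappa\big)\kappa .
\]
If $\kappa\le2/3$, the last term is nonnegative. Then $W\ge2\sqrt{A_1A_2}/\sin\theta_3\ge2sD\ge2sH$.

If $\kappa>2/3$, we use $A_1,A_2\ge s^2\ge1$ to obtain
\[
W\sin\theta_3\ge s^2\big(2+\tfrac49-\kappa^2\big)=s^2\big(\tfrac{13}9+\sin^2\theta_3\big).
\]
The function $a+13/(9a)$ decreases on $(0,1]$, and $\sin\theta_3<\sqrt5/3$. Therefore
\[
W\ge\frac{6}{\sqrt5}s^2>\sqrt7\,s^2\ge s\sqrt{3s^2+4}=2sH .
\]
\end{IEEEproof}

\subsection{Summation over the triangulation}

Take a periodic link system with $N\ge1$ links in a fundamental domain of area $A$. By (\ref{pair}), its midpoints are at mutual distance at least $s$. Choose a Delaunay triangulation of the midpoints with the same periods. Counting angles shows that it has $2N$ triangles per period.

For an edge $e$ of length $\ell_e$, let $\theta_e$ and $\theta_e'$ be the two opposite angles. The empty circle property gives $\theta_e+\theta'_e\le\pi$, so $\cot\theta_e+\cot\theta_e'\ge0$. Summing over the edges and triangles of one period, and applying Lemma \ref{lem:main}, we get
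\begin{align*}
4A&=\sum_e\ell_e^2(\cot\theta_e+\cot\theta'_e)\\
&\ge\sum_e\min\{\ell_e^2,D^2+s^2/3\}(\cot\theta_e+\cot\theta'_e)
=\sum_{\rm triangles}W\ \ge\ 2N\cdot2sH .
\end{align*}
Hence $N/A\le1/(sH)$, which completes the proof.

\section{Proof of Theorem \ref{th:ach}}\label{app:ach}

We construct the placement, check the outage constraint, and then construct the schedule. Fix $\eta\in(0,1]$ and $0<\epsilon<\min\{1/4,\Delta\}$. Implied constants may depend on $\eta$ and $\epsilon$.

Let $q(\beta)=1-p$, $\beta^+=(1+\eta)\beta$ and $x_f=x_{\beta^+}(f/m)$. Let $m^*$ be the largest $f\le m$ with $x_f>0$. Choose $R$ so that
\begin{equation}\label{Rchoice}
(1-\epsilon)^3\pi nMR^2=X_m(\beta^+).
\end{equation}
By Lemma \ref{lem:water}, $nR^2=\Theta(g)$. Hence $R\to0$ and $nR^2\to\infty$. Since $x_f\ge\pi/\sqrt{12}$ for $f\le m^*$, we also have $m^*=O(g)$.

For large $n$, we can partition the unit square into rectangular \emph{cells} that are unions of squarelets and have side lengths between $\epsilon R/4$ and $\epsilon R/2$. Each cell $Q$ has diameter less than $\epsilon R$ and contains $k_Q=n|Q|=\Theta(g)$ users.

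\subsection{Placement and outage}

Put $R_1=(1-\epsilon)R$. For $f\le m^*$, let $\Lambda_f$ be a lattice whose Voronoi cells are regular hexagons of area $\pi R_1^2/x_f$. Shift these lattices independently and uniformly. A given point is then within distance $R_1$ of $\Lambda_f$ with probability $\varphi(x_f)$. Since $x_f\le2\pi/\sqrt{27}$, the points of $\Lambda_f$ are at least $\sqrt3R_1$ apart, so a cell contains at most one of them.

The \emph{list} of a cell $Q$ is the set of files $f$ for which $\Lambda_f$ meets $Q$. Its size is a sum of independent Bernoulli variables. By (\ref{Rchoice}), its mean is
\[
\frac{|Q|\,X_m(\beta^+)}{\pi R_1^2}=(1-\epsilon)Mk_Q .
\]
Call $Q$ \emph{good} if the size of its list is between $Mk_Q/2$ and $Mk_Q$. The users of a good cell share out its list, storing at most $M$ files each. The users of other cells store nothing. By Chebyshev's inequality, each cell is good with probability $1-O(1/g)$. This remains true conditionally on any single lattice $\Lambda_f$, which changes the size of the list by at most one.

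Let $u$ be a user at distance at least $R$ from the boundary, and let $f\le m^*$. The lattice $\Lambda_f$ meets the cell of $u$ with probability at most
\[
\frac{\epsilon^2R^2}{4}\cdot\frac{x_f}{\pi R_1^2}\le\epsilon\varphi(x_f),
\]
where we used $\varphi(x_f)\ge\pi/\sqrt{12}$. So, with probability at least $(1-\epsilon-o(1))\varphi(x_f)$, some point of $\Lambda_f$ within distance $R_1$ of $u$ lies in a good cell other than that of $u$. In that event, another user within distance $R$ of $u$ stores $f$.

With probability $\epsilon$, the transmission policy activates a single link. It is chosen uniformly among all links of length at most $R$ whose transmitter stores the file requested by the receiver, if there are any. Thus a user with a copy in range is never in outage. Only a fraction $O(R)$ of the users is within distance $R$ of the boundary. By Lemma \ref{lem:water},
\[
1-p_o\ge(1-\epsilon-o(1))\,q(\beta^+)\ge(1-\epsilon-o(1))(1+c)(1-p).
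\]
If $\epsilon$ is small enough in terms of $\eta$, then $p_o\le p$ for all large $n$.

\subsection{Scheduling}

Put $\lambda=1+6\epsilon/\Delta$ and $L=1/(\lambda R)$. With the remaining probability $1-\epsilon$, the policy draws a random link system in $[0,L]^2$, independently of the placement and the requests. We call it the \emph{template} and specify its law below.

Scale the template by $\lambda R$, so that it lies in the unit square. Move each transmitter towards its receiver until the link has length at most $(1-3\epsilon)R$. No transmitter moves by more than $(\lambda-1+3\epsilon)R$. So the distance from a receiver to any other transmitter is now at least
\[
(\lambda D-\lambda+1-3\epsilon)R=(D+3\epsilon)R .
\]
The receivers are more than $\epsilon R$ apart, so each cell contains at most one of them.

For each template link, let $Q$ be the cell of its receiver. Let $Q'$ be the cell of its transmitter or, if that cell is $Q$, a cell adjacent to $Q$. Call a user in $Q$ \emph{eligible} if its requested file is stored in $Q'$. If there are eligible users, choose one uniformly and activate a link to it from a user in $Q'$ that stores the file. The actual receiver is within $\epsilon R$ of the template receiver, and the actual transmitter is within $2\epsilon R$ of the template transmitter. Hence the activated links satisfy the protocol model.

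Condition on the template and on a placement for which $Q'$ is good. Then $Q'$ stores at least $Mk_{Q'}/2$ distinct files, each with request probability at least
\[
P_r(m^*)\ge(1-\gamma)(m^*)^{-\gamma}m^{\gamma-1}.
\]
The users of $Q$ are eligible independently. The probability that none is eligible is therefore at most
\[
\exp\big(-k_Qk_{Q'}P_r(m^*)/2\big)=\exp\big(-\Omega(g^{2-\gamma}m^{\gamma-1})\big)=o(1),
\]
because $g=\omega(m^\alpha)$. The requests are i.i.d., so all users of $Q$ are equally likely to be chosen. Averaging over the placement, each is chosen with probability $(1-o(1))/k_Q$.

Suppose that the template has intensity at least $\mu$ on the region that is scaled onto $Q$. Then $Q$ contains a template receiver with probability at least $\mu|Q|/(\lambda R)^2$. By (\ref{Rchoice}) and Lemma \ref{lem:water}, every user $u$ in $Q$ has
\begin{equation}\label{Tu}
\overline T_u\ge(1-\epsilon-o(1))\frac{C\mu}{\lambda^2nR^2}
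=(1-o(1))\,\frac{(1-\epsilon)^4}{\lambda^2}\,\frac{r(\beta)}{r(\beta^+)}\,\frac{\pi C\mu}{g}.
\end{equation}
The two factors in front of $\pi C\mu/g$ tend to $1$ as $\epsilon$ and $\eta$ tend to $0$.

\subsection{Choice of the template}

Since $L\to\infty$, Lemma \ref{lem:square} provides a template with intensity at least $\dsq-\epsilon$ on all of $[0,L]^2$. Applying (\ref{Tu}) and letting $\epsilon,\eta\to0$ slowly proves the first claim.

For the second claim, take a periodic link system of density at least $\delta-\epsilon$. Shift it uniformly and keep the links with both ends in $[0,L]^2$. The intensity is at least $\delta-\epsilon$ at distance $1$ or more from the boundary. So (\ref{Tu}) holds with $\mu=\delta-\epsilon$ for all users at distance at least $(\lambda+\epsilon)R$ from the boundary, and $\lambda+\epsilon\le2$ for small $\epsilon$.

On the torus, use this second scheme, but in the template slots discard the links whose receivers are within $DR$ of the boundary of the square. The remaining links satisfy the protocol model on the torus. Only a fraction $o(1)$ of the users is affected. Now apply a uniformly random cyclic shift of the grid to the whole scheme. This does not increase the outage probability, and it gives every user the average throughput. The third claim follows.

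\section{Proof of Lemma \ref{lem:water}}

Differentiating (\ref{phi}) gives $\varphi'(x)=1-6\theta/\pi$. So $\varphi$ is concave and continuously differentiable, with $\varphi'(0)=1$. For $x_f=x_\beta(f/m)$ and $f\le\beta m$, we have $\varphi'(x_f)=(f/(\beta m))^\gamma$. Hence
\[
P_r(f)\varphi'(x_f)=P_r(1)(\beta m)^{-\gamma}\qquad\text{for }f\le\beta m .
\]
For $f>\beta m$ we have $x_f=0$, and $P_r(f)\varphi'(0)$ is smaller than this value. These are the Karush--Kuhn--Tucker conditions of a concave problem, so the choice is optimal.

The summands of $X_m(\beta)$ and of $\sum_ff^{-\gamma}\varphi(x_f)$ are nonincreasing in $f$. Each sum therefore differs by $O(1)$ from the corresponding integral over $[0,m]$. These integrals are $mr(\beta)$ and $m^{1-\gamma}q(\beta)/(1-\gamma)$, and both tend to infinity. Since $\sum_{f\le m}f^{-\gamma}\sim m^{1-\gamma}/(1-\gamma)$, part 1) follows.

For $\beta\le1$, a change of variable gives $r(\beta)=\beta r(1)$ and $q(\beta)=\beta^{1-\gamma}q(1)$. This proves part 2) for $\beta\le1/2$. On a compact interval of larger $\beta$, part 2) follows from continuity and strict monotonicity.

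For part 3), the inequality $\varphi(x)\le\min\{x,1\}$ and the monotonicity of $y^{-\gamma}$ give $q(\beta)\le r(\beta)^{1-\gamma}$. In the other direction, compare the optimum in part 1) with the choice that gives $x_f=2\pi/\sqrt{27}$ to the most popular files until the budget is spent. Letting $m\to\infty$ gives $q(\beta)\ge(\sqrt{27}\,r(\beta)/(2\pi))^{1-\gamma}$. These two inequalities are the stated bounds on $\rho$. Finally, as $p\to0$ we have $\beta\to\infty$, and $x_\beta\to2\pi/\sqrt{27}$ uniformly on $[0,1]$.

\section{Proof of Lemma \ref{lem:square}}

Let $L'\ge L>4(D+1)$, and take a random link system with intensity at least $\mu$ on $[0,L]^2$. Cut $[0,L']^2$ into rectangles by a square grid of mesh $L$ with an independent uniform offset. Each rectangle $P$ lies in a translate of $[0,L]^2$ that is contained in $[0,L']^2$. Place a copy of the given system in that translate. Keep only the links whose receivers lie in $P$ at distance more than $D+1$ from all grid lines.

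The links kept in different rectangles do not conflict, so their union is a link system in $[0,L']^2$. A given point is within distance $D+1$ of a grid line with probability at most $4(D+1)/L$. Hence
\[
\dsq(L')\ge\Big(1-\frac{4(D+1)}L\Big)\dsq(L).
\]
Letting $L'\to\infty$ and then $L\to\infty$ shows that $\liminf\dsq(L)\ge\limsup\dsq(L)$, so the limit exists. A link system in $[0,L]^2$ has at most $\delta(L+D)^2$ links, as shown in Appendix \ref{app:outer}. Therefore $\dsq\le\delta$.

Links of length zero on a uniformly shifted hexagonal lattice of spacing $D$ have intensity $2/(\sqrt3D^2)$ up to the boundary. This gives the first lower bound in (\ref{dsqb}).

For the second, let $L\ge D+3$ and mix two systems. The first is a uniform shift of (\ref{columns}), restricted to the links with both ends in $[0,L]^2$. It has intensity at least $1/(2sH)$ on the two strips of width $1$ along the left and right sides, and intensity $1/(sH)$ elsewhere. The second consists of one column of links with vertical spacing $s$ and uniform vertical offset, together with its mirror image along the right side. The receivers of the column have a common abscissa $a$, uniform on $[0,1]$, and its transmitters have abscissa $a+1$. This system has intensity $1/s$ on the two strips. Using the first system with probability $2H/(2H+1)$, and the second otherwise, gives intensity at least $2/(s(2H+1))$ everywhere.

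\end{document}
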